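\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lt}{{}^t\!L}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Optimal bounds for Green's matrices in the plane]
{Existence and optimal pointwise bounds for Green's matrices of elliptic systems in arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

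\begin{abstract}
A strongly elliptic system in divergence form with bounded measurable coefficients has a Green's matrix in a planar domain if and only if the Laplacian has a Green's function $g$ there. We bound the Green's matrix at all pairs of points by powers of $g$ and logarithmic factors, with constants independent of the domain. We determine the best exponents as functions of the ellipticity constant.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Green's matrix $G(x,y)$ of the Dirichlet problem for a strongly elliptic system
\[
(Lu)^i=\sum_{j=1}^N\sum_{\alpha,\beta=1}^2D_\alpha\big(A^{\alpha\beta}_{ij}(x)D_\beta u^j\big),\qquad i=1,\ldots,N,
\]
in an open connected set $\Omega\subset\bR^2$. The coefficients are bounded and measurable, and $K>1$ denotes their ellipticity constant, defined in \eqref{ell}. Dong and Kim \cite{DK} constructed $G$ when $\Omega$ has finite area or finite width, and estimated it when $|x-y|$ is less than half the distance from $x$ or $y$ to $\partial\Omega$. They also treated domains above Lipschitz graphs. We remove the restrictions on the domain and on the points, and find the optimal form of the estimate.

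We prove that $G$ exists exactly when the Laplacian has a Green's function $g$ in $\Omega$, and that
\[
|G(x,y)|\le C\,g(x,y)^{1/K}(\rho_x\rho_y)^{(1-1/K)/2}\qquad\forall x\ne y,
\]
where $C=C(K,N)$; see Theorem~\ref{thm1}. Here $\rho_x$ and $\rho_y$ are explicit logarithmic quantities. In simply connected domains the result becomes $|G|\le C(g+g^{1/K})$. One might hope for a bound in terms of $g$ alone in every domain. This is false even for scalar equations: the displayed estimate is attained, up to a constant, for all possible sizes of $g$ and $\rho_x\rho_y$.

In an irregular domain $\rho_x$ can be unbounded as $x\to\partial\Omega$. Theorem~\ref{thm2} gives a second estimate, which is free of this defect. When $\Omega$ has finite area or width it takes the form
\[
|G(x,y)|\le C\,g(x,y)^{m}\Big(1+\ln_+\frac1{\sqrt\gamma\,|x-y|}\Big)^{1-m}\qquad\forall x\ne y,
\]
where $\gamma$ is the bottom of the Dirichlet spectrum of $-\Delta$ and
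\begin{equation}\label{m}
m=m(K,N):=\begin{cases}K^{-2}&\text{if $N=1$ or $K\le\sqrt3$},\\[2pt]
1-\frac18(K+K^{-1})^2&\text{if $N\ge2$ and $K>\sqrt3$}.\end{cases}
\end{equation}
The exponent $m$ is the best possible for every $K$ and $N$; see Theorem~\ref{thm3}.

We recall the earlier work. The scalar theory goes back to Littman, Stampacchia, and Weinberger \cite{LSW}. For systems with measurable coefficients, Dolzmann and M\"uller \cite{DM} treated bounded Lipschitz domains in the plane. Auscher, McIntosh, and Tchamitchian \cite{AMT} constructed a fundamental solution in $\bR^2$ for complex coefficients. After \cite{DK}, Cho, Dong, and Kim \cite{CDK} obtained global estimates, assuming that solutions satisfy local boundedness or H\"older estimates at the boundary. Taylor, Kim, and Brown \cite{TKB} obtained global estimates for mixed problems in Lipschitz domains. In both papers the rate of boundary decay comes from a H\"older exponent that is not computed. The general existence theorem of Conlon, Giunti, and Otto \cite{CGO} requires, in the plane, a domain bounded in one direction.

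Our construction of $G$ is a cut-off argument and does not use the heat kernel. The first estimate is proved by Agmon's method of exponential weights \cite{Ag}. The underlying Hardy inequality comes from the supersolution construction of Devyver, Fraas, and Pinchover \cite{DFP}, who also combine it with Agmon's method. Davies \cite{Da} had earlier derived sharp $L^2$ boundary decay from Hardy's inequality. The second estimate rests on a differential inequality for averages over annuli. Differential equations for spherical means were used, for continuous coefficients, by Maz'ya and McOwen \cite{MM}. Our examples adapt the perforated domains of Cioranescu and Murat \cite{CM}.

Section~\ref{sec2} contains the notation and the main results. Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4}, and \ref{sec5}. Section~\ref{sec6} specializes them to two classes of domains that include those of \cite{DK}.

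\section{Preliminaries and main results}\label{sec2}

\subsection{Strongly elliptic systems in $\bR^2$}
We sum over repeated indices and write $Lu=\operatorname{div}(ADu)$, where $A(x)$ is a linear map of $\bR^{2N}$ depending measurably on $x$. Fix $K>1$ and put
\[
c:=\tfrac12(K+K^{-1}),\qquad c':=\tfrac12(K-K^{-1}).
\]
Following \cite[Chapter~16]{AIM}, we express ellipticity by the condition
\begin{equation}\label{ell}
|\xi|^2+|A(x)\xi|^2\le 2c\,A(x)\xi\cdot\xi\qquad\forall\xi\in\bR^{2N}.
\end{equation}
It is equivalent to $|A-cI|\le c'$ in the operator norm, and it implies $A\xi\cdot\xi\ge K^{-1}|\xi|^2$ and $|A|\le K$. The transpose operator $\Lt=\operatorname{div}(A^TD\,\cdot)$ satisfies it with the same $K$. A conformal change of variables conjugates $A$ by an orthogonal map, so it also preserves \eqref{ell}.

Every strongly elliptic system satisfies \eqref{ell} after multiplication by a constant. Indeed, if $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\Lambda$, then \eqref{ell} holds for $A/\Lambda$ with $c=\Lambda/\lambda$. If $A$ is also symmetric, it holds for $A/\sqrt{\lambda\Lambda}$ with $K=\sqrt{\Lambda/\lambda}$.

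We set $A=I$ outside $\Omega$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $K$ and $N$. We write $a\approx b$ for $C^{-1}b\le a\le Cb$. The following interior estimates are standard; see \cite{Me} and \cite[Chapter~V]{Gi}.

\begin{lemma}\label{meyers}
There is $q=q(K,N)>2$ such that every weak solution of $Lu=0$ in a disc $B_{2r}$ satisfies
\begin{gather*}
r^{1-2/q}\norm{Du}_{L^q(B_r)}+\osc_{B_r}u\le C\norm{Du}_{L^2(B_{2r})},\\
\norm{Du}_{L^2(B_r)}+\sup_{B_r}|u|\le Cr^{-2}\norm{u}_{L^1(B_{2r})}.
\end{gather*}
Weak solutions of $Lu=f$ with bounded $f$ belong to $W^{1,q}_{loc}$.
\end{lemma}

\subsection{The space $Y^{1,2}_0(\Omega)$ and Green potentials}
Let $Y=Y^{1,2}_0(\Omega)$ consist of the functions $u$ with $Du\in L^2(\Omega)$ and $\eta u\in W^{1,2}_0(\Omega)$ for all $\eta\in C_c^\infty(\bR^2)$. We call $\Omega$ a \emph{Green domain} if the restriction to $\Omega$ of some $\eta\in C_c^\infty(\bR^2)$ is not in $W^{1,2}_0(\Omega)$. This holds exactly when $\bR^2\setminus\Omega$ has positive logarithmic capacity, that is, when $-\Delta$ has a Green's function $g$ in $\Omega$.

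In a Green domain, $Y$ is a Hilbert space with norm $\norm{Du}_2$, the set $C_c^\infty(\Omega)$ is dense in it, and $\norm{u}_{L^2(\Omega\cap B)}\le C(\Omega,B)\norm{Du}_2$ for every disc $B$; see \cite[\S1.3.4]{MZ}. We extend $g$ and the elements of $Y$ by zero. By Poincar\'e's inequality, $Y$ is the closure of $C_c^\infty(\Omega)$ in $W^{1,2}(\hat\bC)$, where $\hat\bC$ is the Riemann sphere. If $f$ is bounded with compact support in $\Omega$, the Lax--Milgram lemma gives a unique weak solution $u\in Y^N$ of $Lu=-f$.

For measurable functions $\mu,\nu\ge0$ we write
\[
g\mu(x):=\int g(x,z)\mu(z)\,dz,\qquad \cE(\mu,\nu):=\int(g\mu)\,\nu,\qquad\cE(\mu):=\cE(\mu,\mu).
\]
We shall use the classical formula
\begin{equation}\label{energy}
\cE(\mu)^{1/2}=\sup\Big\{\int|w|\mu:\ w\in C_c^\infty(\Omega),\ \norm{Dw}_2\le1\Big\},
\end{equation}
and the fact that, when this number is finite, $g\mu\in Y$ and $\int D(g\mu)\cdot Dw=\int w\mu$ for all $w\in Y$. Both follow by truncating $\mu$ and exhausting $\Omega$ by smooth bounded domains.

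For any disc $B$, not necessarily contained in $\Omega$, let
\[
\rho(B):=1+\cE\big(1_B/|B|\big)=1+\frac1{|B|^2}\int_B\int_Bg.
\]
Let $d_x:=\dist(x,\partial\Omega)$. Given $x\ne y$ in $\Omega$, let $B^x$ be the disc with center $x$ and radius $r_x:=\frac12\min(d_x,|x-y|)$, and set
\begin{equation}\label{rho}
\rho_x:=\rho(B^x)=1+\frac1{8\pi}+\frac1{2\pi}\ln\frac{R_x}{r_x}.
\end{equation}
Here $R_x\ge d_x$ is the harmonic radius, defined by $2\pi g(z,x)=\ln(R_x/|z-x|)+o(1)$ as $z\to x$. The equality in \eqref{rho} follows from the mean value property. We define $B^y$, $r_y$, and $\rho_y$ in the same way.

\subsection{Main results}
As in \cite{DK}, a \emph{Green's matrix} of $L$ in $\Omega$ is an $N\times N$ matrix valued function $G$ with the following properties.
\begin{enumerate}
\item $G$ is continuous on $\{(x,y)\in\Omega\times\Omega:x\ne y\}$.
\item $G(x,\cdot)\in L^1_{loc}(\Omega)$ for every $x\in\Omega$.
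\item If $f\in C_c^\infty(\Omega)^N$, then $u(x)=\int G(x,y)f(y)\,dy$ belongs to $Y^N$ and solves $Lu=-f$.
\end{enumerate}
The size of $G(x,y)$ is measured in the operator norm.

\begin{theorem}\label{thm1}
Let $L$ satisfy \eqref{ell}, and let $\Omega\subset\bR^2$ be open and connected. Then $L$ has a Green's matrix in $\Omega$ if and only if $\Omega$ is a Green domain. In that case $G$ is unique, and for all $x\ne y$ in $\Omega$,
\begin{equation}\label{main1}
|G(x,y)|\le C\,g(x,y)^{1/K}(\rho_x\rho_y)^{(1-1/K)/2}.
\end{equation}
If $|x-y|<\frac12\max(d_x,d_y)$, then $g(x,y)\ge\frac{\ln2}{2\pi}$ and
\begin{equation}\label{near}
|G(x,y)-c\,g(x,y)I|\le c'g(x,y)+C\sqrt{g(x,y)}.
\end{equation}
Moreover, for $y\in\Omega$ and $\xi\in\bR^N$,
\begin{equation}\label{weak}
\int AD\big(G(\cdot,y)\xi\big)\cdot Dw=\xi\cdot w(y)\qquad\forall w\in C_c^\infty(\Omega)^N,
\end{equation}
and $(1-\eta)G(\cdot,y)\in Y^{N\times N}$ whenever $\eta\in C_c^\infty(\Omega)$ equals $1$ near $y$. We have $G(\cdot,y)\in L^p(\Omega\cap B)$ for all discs $B$ and all $p<\infty$, and $DG(\cdot,y)\in L^{2,\infty}(\Omega)$. Finally, the Green's matrix ${}^tG$ of $\Lt$ satisfies ${}^tG(y,x)=G(x,y)^T$.
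\end{theorem}

\begin{remark}
The estimate \eqref{near} is two-sided. It gives $|G|\le Kg+C\sqrt g$ and also $G\xi\cdot\xi\ge(g/K-C\sqrt g)|\xi|^2$.
\end{remark}

In the next theorem the disc $B$ may meet the boundary. With the radius $\frac12|x-y|$, the estimate involves neither $d_x$ nor $d_y$.

\begin{theorem}\label{thm2}
Let $L$ satisfy \eqref{ell}, let $\Omega$ be a Green domain, and let $m$ be given by \eqref{m}. For all $x\ne y$ in $\Omega$ and every disc $B$ with center $x$ or $y$ and radius at most $\frac12|x-y|$,
\begin{equation}\label{main2}
|G(x,y)|\le C\,g(x,y)^m\rho(B)^{1-m}.
\end{equation}
\end{theorem}

Note that $m>0$ exactly when $N=1$ or $K<1+\sqrt2$. In that case $G(\cdot,y)$ tends to zero at every boundary point that is regular for the Laplacian. When $m<0$, the theorem limits the growth of $G$ as $g\to0$. Both theorems are optimal in the following sense.

\begin{theorem}\label{thm3}
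Let $K>1$ and $N\ge1$.
\begin{enumerate}
\item[(i)] For all $M\ge2$ and $T>0$ there are a smooth subdomain $\Omega$ of the unit disc, points $x,y\in\Omega$, and a scalar operator $\operatorname{div}(aD\,\cdot)$, with $a$ taking only the values $K$ and $1/K$, such that
\[
g(x,y)\approx Me^{-T},\qquad\rho_x\approx\rho_y\approx M,\qquad G(x,y)\approx Me^{-T/K}.
\]
\item[(ii)] Let $m'>m(K,N)$, $x=(e^{-2\pi},0)$, and $y=0$. There are smooth subdomains $\Omega_j\ni x,y$ of the unit disc and $N\times N$ systems $L_j$ satisfying \eqref{ell} such that
\[
g_j(x,y)\to0\quad\text{and}\quad|G_j(x,y)|\,g_j(x,y)^{-m'}\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The mean value property and the Cauchy--Schwarz inequality for $\cE$ give $g(x,y)^2\le\rho_x\rho_y$. Hence (i) covers, up to constants, all possible values of the pair $(g,\rho_x\rho_y)$. For $T=\ln M$ it gives $g\approx1$ and $G\approx M^{1-1/K}$, so no continuous function of $g$ alone bounds $G$ in all domains. In (ii), $\rho(B)$ stays bounded for the radius $\frac12|x-y|$, so $m$ cannot be increased in \eqref{main2}. We do not determine the best bound as a function of the three separate quantities $g$, $\rho_x$, $\rho_y$.
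\end{remark}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Suppose first that $\Omega$ is not a Green domain. Approximating logarithmic cut-off functions on large discs, we obtain $w_n\in C_c^\infty(\Omega)$ with $\norm{Dw_n}_2\to0$ and $w_n\to1$ in $L^2_{loc}(\Omega)$. If $Lu=-f$ with $Du\in L^2$ and $f\in C_c^\infty(\Omega)^N$, testing with $w_n$ gives $\int f=0$. Thus there is no Green's matrix. From now on $\Omega$ is a Green domain.

\subsection{Construction of the Green's matrix}
Fundamental matrices in the plane were constructed in \cite{AMT,TKB}. We include a short proof of the version that we need.

\begin{lemma}\label{fund}
For $y\in\bR^2$ there is an $N\times N$ matrix function $\Gamma$, belonging to $W^{1,p}_{loc}(\bR^2)$ for all $p<2$, such that $L\Gamma=-\delta_yI$ and
\begin{equation}\label{annulus}
r^{1-2/q}\norm{D\Gamma}_{L^q(B_{2r}(y)\setminus B_r(y))}\le C\qquad\forall r>0.
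\end{equation}
\end{lemma}

\begin{proof}
Take $y=0$. Let $U_j=\{2^j<|z|<2^{j+1}\}$ and $\mu_j=1_{U_j}/|U_j|$. By Poincar\'e's inequality and the Lax--Milgram lemma in $W^{1,2}(\hat\bC)$ modulo constants, there is $\Gamma_j$ with $L\Gamma_j=(\mu_{j+1}-\mu_j)I$ and $\norm{D\Gamma_j}_2\le C$. We apply Lemma~\ref{meyers} and H\"older's inequality near $0$ and, after the map $z\mapsto1/z$, near $\infty$. This gives
\[
\norm{D\Gamma_j}_{L^2(U_k)}\le C2^{-(1-2/q)|j-k|}.
\]
So $\sum_{j\in\mathbb Z}D\Gamma_j$ converges in each $L^2(U_k)$, with norm at most $C$. By H\"older's inequality it also converges in $L^p_{loc}(\bR^2)$ for $p<2$. The sum is a gradient $D\Gamma$. Since $\mu_{-n}-\mu_n\to\delta_0$ as distributions, $L\Gamma=-\delta_0I$. Lemma~\ref{meyers} now gives \eqref{annulus}.
\end{proof}

It follows from \eqref{annulus} that $D\Gamma\in L^{2,\infty}(\bR^2)$, because
\[
|\{|D\Gamma|>s\}|\le\pi s^{-2}+s^{-q}\int_{|z-y|>1/s}|D\Gamma|^q\le Cs^{-2}.
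\]

Fix $y\in\Omega$ and $B=B_r(y)$ with $r\le d_y/2$, and let $\nu=1_B/|B|$. Normalize $\Gamma$ to have mean zero on $B\setminus B_{r/2}(y)$, so that $|\Gamma|\le C$ there. Take $\zeta\in C_c^\infty(B)$ with $\zeta=1$ on $B_{r/2}(y)$ and $|D\zeta|\le C/r$. For $\xi\in\bR^N$ and $w\in C_c^\infty(\Omega)^N$, testing the equation for $\Gamma$ with $\zeta w$ gives
\begin{align*}
\ell(w)&:=\xi\cdot w(y)-\int AD(\zeta\Gamma\xi)\cdot Dw\\
&\phantom{:}=\int AD(\Gamma\xi)\cdot(w\otimes D\zeta)-\int A(\Gamma\xi\otimes D\zeta)\cdot Dw.
\end{align*}
If $w$ equals a constant $w_0$ on $B$, then $\ell(w)=\xi\cdot w_0$. Hence Poincar\'e's inequality yields
\begin{equation}\label{ellfun}
\Big|\ell(w)-\xi\cdot\int w\nu\Big|\le C|\xi|\,\norm{Dw}_2.
\end{equation}
By \eqref{energy} and the Lax--Milgram lemma, there is $v\in Y^N$, linear in $\xi$, such that $\int ADv\cdot Dw=\ell(w)$ for all $w$ and $\norm{Dv}_2\le C\rho(B)^{1/2}|\xi|$. We define
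\begin{equation}\label{defG}
G(\cdot,y)\xi:=\zeta\Gamma\xi+v.
\end{equation}
Then \eqref{weak} holds, and so do the assertions about $(1-\eta)G(\cdot,y)$, $L^p$, and $L^{2,\infty}$. Away from $y$, the function $G(\cdot,y)$ is in $W^{1,q}_{loc}(\Omega\setminus\{y\})$, and we take its continuous representative. We construct ${}^tG$ in the same way.

\subsection{Representation formula, symmetry, and uniqueness}
By a partition of unity and density, \eqref{weak} extends to every $w\in Y^N$ that is in $W^{1,q}$ near $y$. Let $f$ be bounded with compact support in $\Omega$, and let $w\in Y^N$ solve $\Lt w=-f$. Then $w\in W^{1,q}_{loc}(\Omega)$, so $w$ and $G(\cdot,y)\xi$ are admissible test functions for each other's equations. Therefore
\begin{equation}\label{dual}
\xi\cdot w(y)=\int f\cdot G(\cdot,y)\xi.
\end{equation}
In particular, $G$ does not depend on the choices made in \eqref{defG}.

For $x\ne y$, each of $G(\cdot,y)\xi$ and ${}^tG(\cdot,x)\xi'$ is in $W^{1,q}$ near the pole of the other. The same argument gives $\xi\cdot{}^tG(y,x)\xi'=\xi'\cdot G(x,y)\xi$, which is the symmetry relation. Together with \eqref{dual} for ${}^tG$, it proves properties (2) and (3).

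The estimate \eqref{main1}, proved below, shows that $G$ is locally bounded off the diagonal. By Lemma~\ref{meyers} and symmetry, $G$ is then H\"older continuous in each variable, locally uniformly in the other. This proves (1). If $\tilde G$ is another Green's matrix, then $\int(G-\tilde G)(x,y)f(y)\,dy=0$ for almost every $x$, and by continuity for every $x$ outside the support of $f$. Hence $\tilde G=G$.

\subsection{Proof of the pointwise estimates}

\begin{lemma}\label{key}
Let $f$ be bounded with compact support in $\Omega$, and let $u\in Y^N$ solve $Lu=-f$. If $\mu\ge0$ and $\nu\ge|f|$ have finite energy, then
\[
\int|u|\,\mu\le K\,\cE(\mu,\nu)^{1/K}\big(\cE(\mu)\cE(\nu)\big)^{(1-1/K)/2}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume that $\nu=|f|$, that $\mu$ is bounded with compact support in $\Omega$, and that neither vanishes almost everywhere. The potentials $\phi=g\mu$ and $\psi=g\nu$ are positive in $\Omega$ and belong to $Y\cap W^{2,p}_{loc}(\Omega)$ for all $p<\infty$.

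Choose a constant $b>0$ with $\phi\le b\psi$ on the support of $\mu$. Testing the equation for $\phi-b\psi$ with $(\phi-b\psi)_+$ shows that $\phi\le b\psi$ in $\Omega$. The roles can be exchanged, so $h:=\ln(\phi/\psi)$ is bounded.

A direct computation gives
\[
-\frac{\Delta\sqrt{\phi\psi}}{\sqrt{\phi\psi}}=\frac14|Dh|^2+\frac{\mu}{2\phi}+\frac{\nu}{2\psi}.
\]
Multiplying by $|v|^2$ and integrating by parts, we obtain the Hardy inequality (cf.\ \cite{DFP})
\begin{equation}\label{hardy}
\int\Big(\frac14|Dh|^2+\frac{\mu}{2\phi}+\frac{\nu}{2\psi}\Big)|v|^2\le\int|Dv|^2,
\end{equation}
first for $v\in C_c^\infty(\Omega)^N$ and then for $v\in Y^N$. In particular, multiplication by $e^{sh}$ is bounded on $Y$ for each $s\in\bR$.

Since $|A-cI|\le c'$ and $|\xi-\eta||\xi+\eta|\le|\xi|^2+|\eta|^2$, we have
\[
A(\xi-\eta)\cdot(\xi+\eta)\ge c(|\xi|^2-|\eta|^2)-c'(|\xi|^2+|\eta|^2)=K^{-1}|\xi|^2-K|\eta|^2.
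\]
We test $Lu=-f$ with $e^{h/K}u$ and use this inequality with $\xi=Dv$ and $\eta=v\otimes Dh/(2K)$, where $v=e^{h/(2K)}u$. By \eqref{hardy},
\[
\int e^{h/K}|u|\,\nu\ge\frac1K\int\Big(|Dv|^2-\frac14|Dh|^2|v|^2\Big)\ge\frac1{2K}\int e^{h/K}|u|^2\Big(\frac\mu\phi+\frac\nu\psi\Big).
\]
On the left we use $|u|\le|u|^2/(2K\psi)+K\psi/2$. With H\"older's inequality, this gives
\[
\int e^{h/K}|u|^2\frac\mu\phi\le K^2\int\phi^{1/K}\psi^{1-1/K}\nu\le K^2\cE(\mu,\nu)^{1/K}\cE(\nu)^{1-1/K}.
\]
Similarly, $\int e^{-h/K}\phi\mu\le\cE(\mu,\nu)^{1/K}\cE(\mu)^{1-1/K}$. The lemma follows from these two bounds and the Cauchy--Schwarz inequality.
\end{proof}

We prove \eqref{main1}. Let $\mu=1_{B^x}/|B^x|$ and $\nu=1_{B^y}/|B^y|$. The discs are disjoint, so $\cE(\mu,\nu)=g(x,y)$ by the mean value property. For a unit vector $\xi$, choose $f$ with $|f|\le\mu$ and $f\cdot G(\cdot,y)\xi=\mu|G(\cdot,y)\xi|$. Let $w\in Y^N$ solve $\Lt w=-f$. By \eqref{dual} and Lemma~\ref{meyers}, applied in $B^x$ and in $B^y$,
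\[
|G(x,y)\xi|\le C\int|G(\cdot,y)\xi|\,\mu\le C|w(y)|\le C\int|w|\,\nu.
\]
Now Lemma~\ref{key} for $\Lt$ gives \eqref{main1}.

To prove \eqref{near}, we may assume $d_y\ge d_x$ by symmetry. Then $r_x=r_y=\frac12|x-y|$, and comparison with the disc $B_{d_y}(y)$ gives $g(x,y)\ge\frac{\ln 2}{2\pi}$. Keep $\nu$ and $\xi$ as above. Let $u\in Y^N$ solve $Lu=-\nu\xi$, and put $U=\int u\nu$, $J=\cE(\nu)$, $\psi=g\nu$, and $\sigma=ADu$. Then
\[
\int|D\psi|^2=J,\quad\int D_\alpha u\,D_\alpha\psi=U,\quad\int\sigma_\alpha D_\alpha\psi=J\xi,\quad\int\sigma\cdot Du=\xi\cdot U.
\]
By the Cauchy--Schwarz inequality and \eqref{ell},
\[
J^{-1}|U|^2+J\le\int(|Du|^2+|\sigma|^2)\le2c\,\xi\cdot U.
\]
This says that $|U-cJ\xi|\le c'J$.

Now use \eqref{defG} with $B=B^y$. We have $G(\cdot,y)\xi=v$ in $B^x$, so Lemma~\ref{meyers} and Poincar\'e's inequality give $|v(x)-\int v\nu|\le C\norm{Dv}_2\le C\sqrt{\rho_y}$. Also, $\norm{D(v-u)}_2\le C$ by \eqref{ellfun}, and so $|\int(v-u)\nu|\le C\sqrt{\rho_y}$. Thus
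\[
|G(x,y)\xi-U|\le C\sqrt{\rho_y}.
\]
For the Laplacian this reads $|g(x,y)-J|\le C\sqrt{\rho_y}$. Since $\rho_y=1+J$ and $g(x,y)\ge\frac{\ln2}{2\pi}$, it follows that
\begin{equation}\label{grho}
g(x,y)\approx\rho_y.
\end{equation}
Combining these estimates, we obtain \eqref{near}. The theorem is proved.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

We regard $\hat\bC\setminus\{x,y\}$ as a cylinder with ends $x$ and $y$. Near each end we use a differential inequality, and in between we use Lemma~\ref{key}.

\subsection{Cylindrical coordinates}
By symmetry we may assume $B=B_r(y)$. Write $\rho=\rho(B)$. We use the conformal coordinates
\[
t+i\theta=t_0+\frac1{2\pi}\log\frac{z-y}{z-x},\qquad t\in\bR,\quad\theta\in\bR/\mathbb Z,
\]
where $t_0$ is chosen so that $t=1$ when $|z-y|/|z-x|=r/(2|x-y|)$. The sets $\{t>s\}$ are understood to contain $x$. In this section all derivatives and integrals are taken in $(t,\theta)$, and the index $\alpha=1$ refers to $t$.

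For a strip $S=\{s<t<s'\}$, we denote the measure $1_S\,dt\,d\theta$ also by $S$. Then $gS$, $\cE(S)$, and $\cE(S,S')$ are defined, and the energies are finite because $Y\subset W^{1,2}(\hat\bC)$. Let $S_s:=\{s<t<s+1\}$. The strip $S_0$ lies in $B$, and on it $dt\,d\theta\le Cr^{-2}dz$. Together with \eqref{energy} and Poincar\'e's inequality, this gives
\begin{equation}\label{shift}
\cE(S_0)\le C\rho,\qquad\cE(S)\le C(R)\big(1+\cE(S_s)\big)\quad\text{if }S\subset\{|t-s|<R\}.
\end{equation}

Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Write $\chi_s=\chi(t-s)$, $\omega_s=\chi'(t-s)$, and
\[
[f](s):=\int\chi_sf,\qquad\ip{f}(s):=\int\omega_sf.
\]
Primes on functions of $s$ denote $d/ds$. Thus $[f]'=-\ip{f}$ and $\ip{f}'=\ip{D_1f}$.

Let $\cS(L)$ be the set of weak solutions of $Lu=0$ in $\Omega\cap\{t>1\}$ such that $\chi_su\in Y^N$ for all $s>1$. For such $u$, every element of $Y^N$ supported in some $\{t\ge s\}$ with $s>1$ is an admissible test function. We have
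\begin{equation}\label{cacc}
\int_{S_s}|u|^2+\int_{t>s}|Du|^2\le C\Big(\int_{|t-s|<2}|u|\Big)^2\qquad\forall u\in\cS(L),\ s\ge4.
\end{equation}
To see this, let $n(a)=\norm{u}_{L^2(|t-s|<a)}$. Caccioppoli's inequality gives $\norm{Du}_{L^2(t>s-a)}\le Cn(a')/(a'-a)$ for $1\le a<a'\le2$. Nash's inequality $\norm{u}_2^2\le C\norm{u}_{W^{1,2}}\norm{u}_1$ on $\{|t-s|<a\}$ then gives
\[
n(a)^2\le\tfrac12n(a')^2+C(a'-a)^{-2}\norm{u}_{L^1(|t-s|<2)}^2,
\]
and the usual iteration proves \eqref{cacc}.

Let $\psi\in\cS(\Delta)$ be scalar and positive. Testing with $\zeta\min(\psi/\delta,1)$, where $\zeta\ge0$ is smooth, and letting $\delta\to0$, we see that its extension by zero is subharmonic in $\{t>1\}$. Its means over the circles $\{t=s\}$ are therefore convex in $s$. They tend to $\psi(x)$, so they are nonincreasing.

Our comparison function is $\phi:=gS_0\in\cS(\Delta)$. For $s>1$ put
\[
\Phi:=\ip{\phi},\qquad\kappa:=-\Phi'/\Phi,\qquad\epsilon(s):=\Phi(s)^{-2}\int_{S_s}|D\phi|^2.
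\]
Then $\Phi$ is convex and decreases to $\phi(x)>0$, and $\kappa\to0$ as $s\to\infty$. Moreover,
\begin{equation}\label{kappa}
\norm{1-\phi/\Phi(s)}_{W^{1,2}(S_s)}\le C\sqrt\epsilon,\qquad0\le\kappa\le C\sqrt\epsilon,\qquad|\kappa'|\le C\epsilon.
\end{equation}
The first two bounds follow from the Poincar\'e and Cauchy--Schwarz inequalities. For the third, note that $\kappa'=\kappa^2-\Phi''/\Phi$. Since $\omega_s\phi$ is an admissible test function,
\[
\Phi''=-\int D\omega_s\cdot D\phi=-\int D\big(\omega_s(1-\phi/\Phi)\big)\cdot D\phi=O(\epsilon\Phi).
\]

\subsection{A differential inequality}
The exponent $m$ for systems comes from the next lemma. Let
\[
Q(V,p):=|V|^2+|p|^2-2c\,V\cdot p.
\]

\begin{lemma}\label{alg}
Let $N\ge2$ and $\beta=\max\big(\frac12,\frac1{K^2-1}\big)$. For all $V,p,p'\in\bR^N$,
\[
p\cdot p'+\beta Q(V,p)+\beta Q(V,p')\ge m|V|^2.
\]
\end{lemma}

\begin{proof}
The left-hand side equals
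\[
\frac{2\beta+1}4|p+p'|^2+\frac{2\beta-1}4|p-p'|^2-2c\beta\,V\cdot(p+p')+2\beta|V|^2,
\]
which is at least $\big(2\beta-\frac{4c^2\beta^2}{2\beta+1}\big)|V|^2$. The coefficient is $K^{-2}$ for $\beta=\frac1{K^2-1}$, and $1-c^2/2$ for $\beta=\frac12$.
\end{proof}

\begin{lemma}\label{ode}
For $u\in\cS(L)$ and $s\ge4$,
\[
|u(x)|\le C\Big(\frac{\phi(x)}{\Phi(s)}\Big)^m\exp\Big(C\int_s^\infty\epsilon\Big)\int_{|t-s|<2}|u|.
\]
\end{lemma}

\begin{proof}
Set
\[
\sigma:=ADu,\qquad F:=-\ip{\sigma_1},\qquad e(s):=\int_{S_s}|Du|^2,\qquad E(s):=\int_s^\infty e.
\]
Then $|F|\le C\sqrt e$. Since $E=\int\min(1,(t-s)_+)|Du|^2$, we also have
\begin{equation}\label{E}
C^{-1}[|Du|^2]\le E\le[|Du|^2]+e.
\end{equation}

\emph{Step 1. A corrected mean of $u$.}
Apply Lemma~\ref{fund} to $\Lt$ in the coordinate $\exp(-2\pi(t+i\theta))$, with pole at $x$. Let $\Gamma$ be the resulting matrix, and put
\[
\tau:=A^TD\Gamma,\qquad\Gamma^s:=\Gamma-\ip{\Gamma}(s),\qquad P:=\ip{D_1\Gamma}.
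\]
By \eqref{annulus}, the quantities $\norm{D\Gamma}_{L^q(S_s)}$, $\sup_{S_s}|\Gamma^s|$, and $|P|$ are at most $C$. Testing the equation for $\Gamma$ with $\chi_s$ gives $\ip{\tau_1}=I$. Define
\[
V(s):=\ip{\tau_1^Tu-(\Gamma^s)^T\sigma_1}.
\]
By Poincar\'e's inequality, $|V-\ip{u}|\le C\sqrt e$. Hence
\begin{equation}\label{uV}
\norm{u-V}_{L^2(S_s)}\le C\sqrt e,\qquad\lim_{s\to\infty}V(s)=u(x).
\end{equation}

Testing the equation for $\Gamma$ with $\omega_su$ gives
\[
-\int(D_1\omega_s)\tau_1^Tu=\int\omega_s\tau_\alpha^TD_\alpha u=\int\omega_s(D_\alpha\Gamma)^T\sigma_\alpha.
\]
Differentiating $V$, we therefore find
\[
V'=-P^TF+\int D_\alpha(\omega_s\Gamma^s)^T\sigma_\alpha.
\]
Since $q>2$, the columns of $\omega_s\Gamma^s\phi$ are in $Y^N$ and are admissible test functions for $u$. So we may replace $\omega_s\Gamma^s$ by $\omega_s\Gamma^s(1-\phi/\Phi)$ in the last integral. By \eqref{kappa} and the H\"older and Sobolev inequalities, the gradient of this product has $L^2$ norm at most $C\sqrt\epsilon$. With $\Theta:=e+\epsilon|V|^2$, we conclude that
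\begin{equation}\label{Vprime}
V'=-P^TF+O(\sqrt{e\epsilon}),\qquad(|V|^2)'=-2PV\cdot F+O(\Theta).
\end{equation}

\emph{Step 2. An inequality for $P$.}
The matrix $M(s):=\ip{\tau_1^T\Gamma^s}$ satisfies $|M|\le C$. For a constant vector $\xi$, testing the equation for $\Gamma\xi$ with $\omega_s\Gamma^s\xi$ gives
\[
\xi\cdot M'\xi=\ip{\tau\xi\cdot D\Gamma\xi}-\xi\cdot P\xi.
\]
By Jensen's inequality and \eqref{ell},
\[
|P\xi|^2+|\xi|^2=|\ip{D_1\Gamma\xi}|^2+|\ip{\tau_1\xi}|^2\le2c\ip{\tau\xi\cdot D\Gamma\xi}.
\]
Therefore
\begin{equation}\label{QP}
Q(\xi,P\xi)\le2c\,\xi\cdot M'\xi\qquad\forall\xi\in\bR^N.
\end{equation}

\emph{Step 3. An inequality for $F$.}
We test the equations for $u$ and $\phi$ with $\chi_su$ and $\chi_s\phi$, componentwise where necessary. By \eqref{kappa} and \eqref{uV},
\begin{equation}\label{four}
\begin{aligned}
[\sigma\cdot Du]&=F\cdot V+O(e),&\qquad\Phi^{-1}[\sigma_\alpha D_\alpha\phi]&=F+O(\sqrt{e\epsilon}),\\
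\Phi^{-2}[|D\phi|^2]&=\kappa+O(\epsilon),&\Phi^{-1}[D_\alpha u\,D_\alpha\phi]&=\kappa V+O(\sqrt{e\epsilon}).
\end{aligned}
\end{equation}
Let $k:=\Phi^{-2}[|D\phi|^2]+\epsilon=\kappa+O(\epsilon)$. We expand the inequality $[|Du-V\otimes D\phi/\Phi|^2]\ge0$, and apply the Cauchy--Schwarz inequality to the formula for $F$ in \eqref{four}. This gives
\begin{equation}\label{two}
k|V|^2\le[|Du|^2]+C\Theta,\qquad|F|^2\le k\big([|\sigma|^2]+Ce\big).
\end{equation}
If $k=0$, then $F=0$, and we interpret $F/k$ as $0$. From \eqref{two}, \eqref{ell}, and \eqref{four} we obtain
\begin{equation}\label{QF}
k\,Q(V,F/k)\le C\Theta.
\end{equation}

\emph{Step 4. The leading term.}
We claim that there are a locally Lipschitz function $X(s)$ and a constant $C_1\ge1$ such that
\begin{equation}\label{X}
(|V|^2-X)'\le-2m\kappa|V|^2+C_1\Theta,\qquad|X|\le\min(\tfrac12,C\kappa)|V|^2+C_1E.
\end{equation}

Let $N\ge2$. Put $\hat\kappa=\min(\kappa,\kappa_0)$, where the constant $\kappa_0>0$ is so small that $4c\beta\kappa_0|M|\le\frac12$. Since $\kappa-\hat\kappa\le\kappa^2/\kappa_0$, we have $k=\hat\kappa+O(\epsilon)$. Apply Lemma~\ref{alg} with $p=PV$ and $p'=F/k$, and multiply by $k$. Using \eqref{QF}, the bound $|Q(V,PV)|\le C|V|^2$, and then \eqref{QP}, we get
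\[
-PV\cdot F\le-m\kappa|V|^2+\beta\hat\kappa\,Q(V,PV)+C\Theta\le-m\kappa|V|^2+2c\beta\hat\kappa\,V\cdot M'V+C\Theta.
\]
Let $X=4c\beta\hat\kappa\,V\cdot MV$. By \eqref{kappa} and \eqref{Vprime}, $|\hat\kappa'|\le C\epsilon$ and $\hat\kappa|V'|\le C\sqrt{e\epsilon}$. So $X'=4c\beta\hat\kappa\,V\cdot M'V+O(\Theta)$, and \eqref{X} follows from \eqref{Vprime}.

Let $N=1$. Since $Q(1,P)\ge-2c'(P-1/K)$, the inequality \eqref{QP} gives $P\ge1/K-(c/c')M'$. The function $H=[\sigma\cdot Du]$ satisfies $0\le H\le CE$ and $H'=O(e)$. By \eqref{two}, $H\ge\kappa V^2/K-C\Theta$. Hence, by \eqref{four},
\[
-PVF\le-PH+Ce\le-K^{-2}\kappa V^2+(c/c')M'H+C\Theta.
\]
Thus \eqref{X} holds with $X=2(c/c')MH$.

\emph{Step 5. Conclusion.}
Let $W:=|V|^2-X+2C_1E$. Then $W\ge\frac12|V|^2+E$ and $\big|W-|V|^2\big|\le C\kappa|V|^2+3C_1E$. Since $E'=-e$ and $\kappa^2\le C\epsilon$, \eqref{X} yields
\[
W'\le(-2m\kappa+C\epsilon)W+C_1\big(6|m|\kappa E-e\big).
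\]
We claim that $6|m|\kappa E\le e+C\epsilon W$. By \eqref{E} and \eqref{four}, $E\le C(\sqrt e\,|V|+e)$, so
\[
\kappa E\le C\sqrt{e\epsilon}\,|V|+C\sqrt\epsilon\,e.
\]
This proves the claim when $\epsilon$ is below a small constant. Otherwise $\kappa\le C\epsilon$, and the claim follows from $E\le W$. We have shown that
\[
W'\le(2m\Phi'/\Phi+C\epsilon)W.
\]
We integrate from $s$ to $\infty$. By \eqref{uV}, $\liminf_{s'\to\infty}W(s')\ge\frac12|u(x)|^2$, and $W(s)$ is at most $C$ times the left-hand side of \eqref{cacc}. The lemma follows.
\end{proof}

\subsection{Choice of the starting point}
We must apply Lemma~\ref{ode} at a point where $\int_s^\infty\epsilon\le C$ and $\cE(S_s)$ is not too large.

\begin{lemma}\label{cap}
For $s\ge4$ we have $\cE(S_s)\le C(1+\kappa(s)^{-2})$.
\end{lemma}

\begin{proof}
Let $w\in C_c^\infty(\Omega)$ have mean $1$ on $S_s$, and put $\delta=\norm{Dw}_2$. By \eqref{energy} and Poincar\'e's inequality, it suffices to prove $\kappa(s)\le C\delta$ when $\delta$ is below a small constant. Testing $-\Delta\phi\ge0$ with $w^2/\phi$ gives
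\begin{equation}\label{log}
\int w^2|D\ln\phi|^2\le4\int|Dw|^2.
\end{equation}
So the integral of $|w-1|^2+|Dw|^2+w^2|D\ln\phi|^2$ over $\{|t-s|<2\}$ is at most $C\delta^2$. By Fubini's theorem, its integral is also at most $C\delta^2$ over a circle in $S_{s-2}$, a circle in $S_{s+1}$, and a segment $\{\theta=\theta_0\}$ joining them.

On the union of these curves, $|w-1|\le C\delta\le\frac12$. The union therefore lies in $\Omega$, and the oscillation of $\ln\phi$ on it is at most $C\delta$. Since circular means are nonincreasing, $\Phi(s-1)\le(1+C\delta)\Phi(s)$. By convexity, $-\Phi'(s)\le\Phi(s-1)-\Phi(s)\le C\delta\Phi(s)$.
\end{proof}

\begin{lemma}\label{end}
There are a strip $\Sigma\subset\{t>5\}$ of width $4$ and a number $\vartheta>0$ with the following properties.
\begin{enumerate}
\item[(a)] $|u(x)|\le C\vartheta^m\int_\Sigma|u|$ for every $u\in\cS(L)$.
\item[(b)] $\psi(x)\approx\vartheta\int_\Sigma\psi$ for every positive $\psi\in\cS(\Delta)$.
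\item[(c)] $\cE(\Sigma,S_0)\le C\rho$ and $\cE(\Sigma)\le C\rho\,\big(\cE(\Sigma,S_0)/\rho\big)^{-1/K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{shift}, $\Phi(4)\le C\cE(S_4,S_0)\le C_0\rho$. Put $h=\Phi/(C_0\rho)$, so that $h\le1$ on $[4,\infty)$. Let $s_1$ be the largest $s\ge4$ with $\kappa(s)\ge h(s)^{1/(2K)}$, and let $s_1=4$ if there is no such $s$. This is well defined because $\kappa\to0$ and $h$ has a positive limit. By Lemma~\ref{cap} in the first case and \eqref{shift} in the second,
\begin{equation}\label{s1}
\cE(S_{s_1})\le C\rho\,h(s_1)^{-1/K}.
\end{equation}
For $s>s_1$ we have $\kappa\le h^{1/(2K)}\le1$. Since $\kappa=-h'/h$,
\[
\int_{s_1}^\infty\kappa^2\le-\int_{s_1}^\infty h^{1/(2K)-1}h'\le2K.
\]

Let $Z(s):=\Phi(s)^{-2}\int_s^\infty\Phi^2\epsilon$. By \eqref{E} for $\phi$ and \eqref{four}, $Z\le\kappa+C\epsilon$. For $s\ge s_1+3$, the estimate \eqref{cacc} for $\phi$ and the bound $\kappa\le1$ give
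\[
Z(s)+\epsilon(s)\le C\Phi(s-3)^2/\Phi(s)^2\le C.
\]
In this range, therefore,
\[
Z'=-\epsilon+2\kappa Z\le-\epsilon+2\kappa^2+C\kappa\epsilon\le-\tfrac12\epsilon+C\kappa^2.
\]
Integration gives $\int_{s_1+3}^\infty\epsilon\le C$. Let $\epsilon_0>0$ be a small constant, fixed below. There is $s_2\in[s_1+3,s_1+3+C/\epsilon_0]$ with $\epsilon(s_2)\le\epsilon_0$. We define
\[
\Sigma:=\{s_2+1<t<s_2+5\},\qquad\vartheta:=\phi(x)\Big/\int_\Sigma\phi.
\]
Since $\kappa\le1$ beyond $s_1$, we have $\cE(\Sigma,S_0)=\int_\Sigma\phi\approx\Phi(s_2+3)\approx\Phi(s_1)$. Now (a) is Lemma~\ref{ode} with $s=s_2+3$, and (c) follows from \eqref{s1} and \eqref{shift}.

It remains to prove (b). By \eqref{kappa} and density, there is $w\in C_c^\infty(\Omega)$ with $\norm{w-1}^2_{W^{1,2}(S_{s_2})}\le C\epsilon_0$. Let $\zeta(t)$ be a cut-off function supported in $S_{s_2}$ and equal to $1$ on its middle third. The inequality \eqref{log}, with $\zeta w$ in place of $w$, holds for both $\phi$ and $\psi$. Hence there is a circle $\{t=t'\}$ in the middle third on which
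\[
\int(|w-1|^2+|Dw|^2)\,d\theta\le C\epsilon_0,\qquad\int w^2(|D\ln\phi|^2+|D\ln\psi|^2)\,d\theta\le C,
\]
with $C$ independent of $\epsilon_0\le1$. Fix $\epsilon_0$ so small that the first bound forces $w\ge\frac12$ on the circle. Then the circle lies in $\Omega$, and on it $b\phi<\psi<Cb\phi$ for some number $b>0$. The functions $(b\phi-\psi)_+1_{\{t>t'\}}$ and $(\psi-Cb\phi)_+1_{\{t>t'\}}$ belong to $Y$, and testing with them shows that they vanish. Thus $\psi\approx b\phi$ in $\{t>t'\}$, which implies (b).
\end{proof}

\subsection{Proof of \eqref{main2}}
Let $\Sigma_+$ and $\vartheta_+$ be given by Lemma~\ref{end}. The map $(t,\theta)\mapsto(1-t,-\theta)$ preserves $S_0$ and exchanges $x$ and $y$. So the same lemma, applied to $\Lt$ at the end $y$, gives $\Sigma_-\subset\{t<-4\}$ and $\vartheta_-$. Put $J:=\cE(\Sigma_+,\Sigma_-)$. Applying (b) to $g(\cdot,y)$ at $x$, and then to $g\Sigma_+$ at $y$, we obtain
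\begin{equation}\label{gJ}
g(x,y)\approx\vartheta_+\,(g\Sigma_+)(y)\approx\vartheta_+\vartheta_-J.
\end{equation}
The circular means of $g\Sigma_+$ are nondecreasing for $t<5$, so $J\le4\cE(\Sigma_+,S_0)$. Likewise $J\le4\cE(\Sigma_-,S_0)$. By (c),
\[
J\le C\rho,\qquad\cE(\Sigma_\pm)\le C\rho\,(J/\rho)^{-1/K}.
\]

Let $f\in C_c^\infty(\Omega\cap\Sigma_+)^N$ with $|f|\le1$, and let $w\in Y^N$ solve $\Lt w=-f$ in the coordinates $(t,\theta)$. Lemma~\ref{key} gives
\[
\int_{\Sigma_-}|w|\le CJ^{1/K}\big(\rho\,(J/\rho)^{-1/K}\big)^{1-1/K}=C\rho\,(J/\rho)^{1/K^2}\le C\rho\,(J/\rho)^m.
\]
In the last step we used $m\le K^{-2}$, which holds because $1-c^2/2=K^{-2}-\frac18(K-3/K)^2$. By (a) at the end $y$, we get $|w(y)|\le C\rho\,(\vartheta_-J/\rho)^m$. We insert this in \eqref{dual}, take the supremum over $f$, and apply (a) at the end $x$. For unit vectors $\xi$ this yields
\[
|G(x,y)\xi|\le C\vartheta_+^m\int_{\Sigma_+}|G(\cdot,y)\xi|\le C\rho\,(\vartheta_+\vartheta_-J/\rho)^m.
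\]
Since \eqref{gJ} is two-sided, \eqref{main2} follows for either sign of $m$.\qed

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

We use the coordinates $t+i\theta=-\frac1{2\pi}\log z$, in which the unit disc is $\{t>0\}$ and $y=0$ is the end $t=+\infty$. Multiplication by a complex number $w$ on $\bC=\bR^2$ satisfies \eqref{ell} exactly when
\begin{equation}\label{w}
1+|w|^2\le2c\Re w.
\end{equation}
This condition is invariant under $w\mapsto1/w$. An operator $\operatorname{div}(aD\,\cdot)$ with $a\in\{w,1/w\}$ is therefore an admissible $2\times2$ system, and it is an admissible scalar operator if $w$ is real. For larger $N$ we add copies of the Laplacian.

\begin{lemma}\label{hom}
Let $w$ satisfy \eqref{w}, let $2\le t_1<t_2$, and let $v$ be a positive continuous function on $[t_1,t_2]$. Let $Z_w$ solve
\[
Z_w''=w^2vZ_w,\qquad Z_w(t_1)=t_1,\quad Z_w'(t_1)=1,
\]
and let $x$ be the point $t=t_1-1$, $\theta=0$. There are domains $\Omega_n$, obtained from the unit disc by removing finitely many smooth holes in $\{t_1<t<t_2\}$, and coefficients $a_n\in\{w,1/w\}$ such that
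\[
G_n(x,y)\to\frac{w(t_1-1)}{Z_w'(t_2)},\qquad g_n(x,y)\to\frac{t_1-1}{Z_1'(t_2)},\qquad\int_{t=t_2}g_n(\cdot,y)\,d\theta\to\frac{Z_1(t_2)}{Z_1'(t_2)}.
\]
\end{lemma}

\begin{proof}
We use the oscillating test functions of \cite{CM}. In this proof constants may depend on $t_1$, $t_2$, and $v$. Extend $v$ by zero. Divide $\{t_1<t<t_2\}$ into $n^2$ congruent rectangles with sides $(t_2-t_1)/n$ and $1/n$ and centers $p_i$. Put
\[
v_i=n^{-2}(t_2-t_1)v(p_i),\qquad r_i=n^{-2}\exp(-2\pi/v_i).
\]
For large $n$, let $\Omega_n$ be the unit disc without the closed discs $\bar B_{r_i}(p_i)$, taken in the coordinates $(t,\theta)$. Let $a_n=w$ on the discs $B_{n^{-2}}(p_i)$, and $a_n=1/w$ elsewhere.

Let $\zeta_n$ be continuous, zero on the holes, equal to $1$ outside the discs $B_{n^{-2}}(p_i)$, and harmonic in the annuli between. Then $\norm{D\zeta_n}_2^2=\sum v_i\le C$, $\zeta_n\to1$ in $L^2$, and $D\zeta_n\rightharpoonup0$. For $f\in W^{1,2}_0(\Omega_n)$,
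\[
\int D\zeta_n\cdot Df=\sum_iv_if_i,
\]
where $f_i$ is the mean of $f$ on $\partial B_{n^{-2}}(p_i)$. This mean differs from the mean on the $i$th rectangle by at most $C\sqrt{\ln n}$ times the $L^2$ norm of $Df$ on the rectangle. Replacing one mean by the other changes the sum by $O(n^{-1}\sqrt{\ln n}\,\norm{Df}_2)$. Consequently,
\begin{equation}\label{strange}
\int D\zeta_n\cdot Df_n\to\int vf\qquad\text{if }f_n\in W^{1,2}_0(\Omega_n)\text{ and }f_n\rightharpoonup f\text{ in }W^{1,2}.
\end{equation}

We have $G_n(\cdot,y)=w(t-t_2)_++u_n$, where $u_n\in W^{1,2}_0(\Omega_n)$ solves
\[
\int a_nDu_n\cdot Df=\int_{t=t_2}f\,d\theta\qquad\forall f\in W^{1,2}_0(\Omega_n).
\]
The $u_n$ are bounded in $W^{1,2}_0$ of the unit disc. Let $u$ be the weak limit of a subsequence. Take $f=\zeta_n\eta$, with $\eta$ smooth and compactly supported in the unit disc. The left-hand side becomes
\[
\int a_n\zeta_nDu_n\cdot D\eta+w\int D\zeta_n\cdot D(\eta u_n)-w\int u_nD\zeta_n\cdot D\eta.
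\]
By \eqref{strange} and Rellich's theorem, we obtain in the limit
\[
\frac1w\int Du\cdot D\eta+w\int vu\eta=\int_{t=t_2}\eta\,d\theta.
\]
This problem is coercive, so $u$ is unique and depends only on $t$. It is a multiple of $t$ for $t<t_1$, solves $u''=w^2vu$ in $(t_1,t_2)$, is constant for $t>t_2$, and satisfies $u'(t_2-)=w$. Hence $Z_w'(t_2)\ne0$ and $u=wZ_w/Z_w'(t_2)$ on $[0,t_2]$, where $Z_w(t)=t$ for $t<t_1$. The $u_n$ are harmonic near $x$, so $u_n(x)\to u(x)$. Their means on $\{t=t_2\}$ converge as well. The domains do not depend on $w$, and $w=1$ gives the assertions about $g_n$.
\end{proof}

To prove (i), take $w=1/K$, $t_1=M$, $t_2=M(1+T)$, and $v=M^{-2}$. Then
\[
Z_1(t)=Me^{(t-M)/M},\qquad Z_w'(t_2)=\cosh(T/K)+K^{-1}\sinh(T/K)\approx e^{T/K}.
\]
For large $n$, Lemma~\ref{hom} gives $g_n(x,y)\approx Me^{-T}$ and $G_n(x,y)\approx Me^{-T/K}$. Since $R_x\le1$ and $r_x\ge|x|/4$, we have $\rho_x\le CM$ by \eqref{rho}. The mean of $g_n(\cdot,y)$ on $\{t=t_2\}$ equals $\frac1{2\pi}\ln R_y+t_2$ and tends to $M$. As $r_y\ge\frac12e^{-2\pi t_2}$, we also have $\rho_y\le CM$. Finally, \eqref{main1} forces $\rho_x\rho_y\ge M^2/C$. This proves (i).

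To prove (ii), we choose $w$ satisfying \eqref{w} with $\Re(w^2)=m$. If $N=1$ or $K\le\sqrt3$, take $w=1/K$. Otherwise $c/2>c-c'$, so there is $w$ with $|w-c|=c'$ and $\Re w=c/2$. Then $|w|^2=c^2-1$ and $\Re(w^2)=1-c^2/2$.

Take $t_1=2$ and $v=\delta t^{-2}$, with $\delta>0$ small. Then
\[
Z_w=b_wt^{1+\alpha_w}+b_w't^{-\alpha_w},\qquad\alpha_w(1+\alpha_w)=\delta w^2,\qquad\alpha_w=\delta w^2+O(\delta^2),
\]
and $b_w\to1$ as $\delta\to0$. The same holds for $w=1$. Fix $\delta$ so small that $b_w,b_1\ne0$, $|\alpha_w|<\frac12$, and
\[
m'\alpha_1-\Re\alpha_w=\delta(m'-m)+O(\delta^2)>0.
\]
For each large $t_2$, choose $n$ large in Lemma~\ref{hom}. Then $|G_n(x,y)|$ and $g_n(x,y)$ are comparable to $t_2^{-\Re\alpha_w}$ and $t_2^{-\alpha_1}$, with constants independent of $t_2$. Since $\alpha_1>0$, letting $t_2\to\infty$ proves (ii).\qed

\section{Remarks on special domains}\label{sec6}

\begin{corollary}
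Let $L$ satisfy \eqref{ell}. Suppose that $\gamma>0$ and $\gamma\norm{w}_2^2\le\norm{Dw}_2^2$ for all $w\in C_c^\infty(\Omega)$. Put $\ell(x,y)=1+\ln_+\big(\gamma^{-1/2}|x-y|^{-1}\big)$. Then
\[
|G(x,y)|\le C\,g(x,y)^m\,\ell(x,y)^{1-m}\qquad\forall x\ne y,
\]
and $m$ cannot be increased. If $|x-y|<\frac12\max(d_x,d_y)$, then $|G(x,y)|\le C\ell(x,y)$.
\end{corollary}

\begin{proof}
The hypothesis excludes the sequence $w_n$ at the start of Section~\ref{sec3}, so $\Omega$ is a Green domain. Let $r=\frac12|x-y|$ and $R=\max(r,\gamma^{-1/2})$. For $w\in C_c^\infty(\Omega)$, the mean of $|w|$ on any disc of radius $R$ is at most $CR^{-1}\norm{w}_2\le C\norm{Dw}_2$. Its mean on the concentric disc of radius $r$ differs from this by at most $C(1+\ln(R/r))^{1/2}\norm{Dw}_2$. By \eqref{energy}, $\rho(B)\le C\ell(x,y)$ for every disc $B$ of radius $r$. Now apply Theorem~\ref{thm2}, Theorem~\ref{thm3}(ii), \eqref{near}, and \eqref{grho}.
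\end{proof}

For a domain of finite area or width, one may take $\gamma=\max(|\Omega|^{-1},\operatorname{width}(\Omega)^{-2})$. The bound in \cite{DK} is $C\big((\gamma R^2)^{-1}+\ln(R/|x-y|)\big)$, for $|x-y|<R:=\frac12\max(d_x,d_y)$. In that range the corollary replaces the term $(\gamma R^2)^{-1}$ by its logarithm.

\begin{corollary}
Let $L$ satisfy \eqref{ell}, and let $\Omega\ne\bR^2$ be simply connected. Then for all $x\ne y$,
\[
|G(x,y)|\le C\big(g(x,y)+g(x,y)^{1/K}\big),\qquad\text{where}\quad\sinh^2\big(\pi g(x,y)\big)\le\frac{\min(d_x,d_y)}{|x-y|}.
\]
The exponent $1/K$ cannot be increased.
\end{corollary}

\begin{proof}
Koebe's one-quarter theorem gives $R_x\le4d_x$. So $\rho_x,\rho_y\le C$ when $|x-y|\ge\frac12\max(d_x,d_y)$, and the bound for $G$ follows from \eqref{main1} and \eqref{near}. Let $f$ map the unit disc conformally onto $\Omega$, with $f(0)=y$ and $f(\zeta)=x$. Then $|\zeta|=e^{-2\pi g(x,y)}$, and Koebe's growth theorem gives $|x-y|\le4d_y|\zeta|/(1-|\zeta|)^2$. By symmetry, this is the stated classical bound for $g$.

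Finally, for $L=KD_1^2+K^{-1}D_2^2$ in the strip $\{|x_2|<1\}$, we have $G((x_1,0),0)=g((x_1/K,0),0)$. This is comparable to $g((x_1,0),0)^{1/K}$ as $x_1\to\infty$.
\end{proof}

In particular, the estimate proved in \cite{DK} above a Lipschitz graph,
\[
|G(x,y)|\le C\min\big\{1+\ln_+(d/|x-y|),\ (d/|x-y|)^\mu\big\},\qquad d=\min(d_x,d_y),
\]
holds in every simply connected domain $\Omega\ne\bR^2$, with $\mu=1/(2K)$ and $C=C(K,N)$.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton Univ. Press, 1982.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.

\bibitem{AMT} P. Auscher, A. McIntosh, and Ph. Tchamitchian, \emph{Heat kernels of second order complex elliptic operators and applications}, J. Funct. Anal. \textbf{152} (1998), 22--73.

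\bibitem{CDK} S. Cho, H. Dong, and S. Kim, \emph{Global estimates for Green's matrix of second order parabolic systems with application to elliptic systems in two dimensional domains}, Potential Anal. \textbf{36} (2012); arXiv:1007.5429.

\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, 45--93.

\bibitem{CGO} J. G. Conlon, A. Giunti, and F. Otto, \emph{Green's function for elliptic systems: existence and Delmotte--Deuschel bounds}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1602.05625.

\bibitem{Da} E. B. Davies, \emph{Sharp boundary estimates for elliptic operators}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000); arXiv:math/9809171.

\bibitem{DFP} B. Devyver, M. Fraas, and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. \textbf{266} (2014); arXiv:1208.2342.

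\bibitem{DM} G. Dolzmann and S. M\"uller, \emph{Estimates for Green's matrices of elliptic systems by $L^p$ theory}, Manuscripta Math. \textbf{88} (1995), 261--273.

\bibitem{DK} H. Dong and S. Kim, \emph{Green's matrices of second order elliptic systems with measurable coefficients in two dimensional domains}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3303--3323.

\bibitem{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton Univ. Press, 1983.

\bibitem{LSW} W. Littman, G. Stampacchia, and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

\bibitem{MZ} J. Mal\'y and W. P. Ziemer, \emph{Fine regularity of solutions of elliptic partial differential equations}, Amer. Math. Soc., 1997.

\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations \textbf{250} (2011), 1137--1168.

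\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{TKB} J. L. Taylor, S. Kim, and R. M. Brown, \emph{The Green function for elliptic systems in two dimensions}, Comm. Partial Differential Equations \textbf{38} (2013); arXiv:1205.1089.

\end{thebibliography}

\end{document}
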